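\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\newcommand{\re}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\vertiii}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Perturbations of elliptic operators: a short proof]
{Perturbations of elliptic operators in 1-sided chord-arc domains:
a short proof via the logarithm of a solution}
\author{Claude}
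\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\re^{n+1}$, $n\ge2$, be a 1-sided chord-arc domain, and let
$L_0$, $L$ be real divergence form elliptic operators whose disagreement satisfies a
Carleson measure condition. Cavero, Hofmann and Martell proved, for symmetric
operators, that $\omega_{L_0}\in RH_p$ implies $\omega_L\in RH_q$ for some $q>1$, and
that one can take $q=p$ when the Carleson norm is small. We derive both statements from
a single inequality between the two elliptic measures. It is obtained by testing the
equation $Lu=0$ with the Green function of $L_0$ divided by $1+u$. The proof uses no
square function estimates, sawtooth domains, extrapolation or approximation of the
coefficients, and it does not need symmetry.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main results}

The elliptic measure of an operator $L=-\dv(A\nabla)$ with bounded measurable
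coefficients can be singular with respect to surface measure, even in a ball. One
therefore asks which changes of the coefficients preserve quantitative absolute
continuity. After work of Dahlberg \cite{Dah} and R.~Fefferman \cite{Fef}, the sharp
answer in the ball was found by Fefferman, Kenig and Pipher \cite{FKP}: the $A_\infty$
property survives if the disagreement of the coefficients satisfies a Carleson measure
condition. Milakis, Pipher and Toro \cite{MPT} extended this to chord-arc domains.
Cavero, Hofmann and Martell \cite{CHM} reached 1-sided chord-arc domains, in which no
exterior corkscrew condition is assumed. Their theorem has two parts. A ``large''
perturbation preserves $A_\infty$, and a ``small'' one preserves the reverse H\"older
exponent.

In \cite{CHM} the small case is proved by combining a representation formula for the
difference of two solutions with tent space duality and the control of the square
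function by the non-tangential maximal function. The coefficients are truncated near
the boundary, and the truncation is removed by a limiting argument. The large case is
reduced to the small one by means of sawtooth domains and the extrapolation of Carleson
measures, as in \cite{HM}. Akman, Hofmann, Martell and Toro \cite{AHMT} carried this
scheme over to non-symmetric operators and rougher domains.

A simpler route to the large case was found by Cavero, Hofmann, Martell and Toro
\cite{CHMT}, and Feneuil and Poggi \cite{FP} gave a version of it without sawtooth
domains. It has two stages. One first proves a Carleson measure estimate for bounded
solutions of $Lu=0$, by an integration by parts weighted with the Green function of
$L_0$. One then shows that this estimate implies $A_\infty$, by extending a theorem of
Kenig, Kirchheim, Pipher and Toro \cite{KKiPT}. As is pointed out in \cite{CHMT}, this
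route does not give the small case.

In this paper we observe that a different test function makes the integration by parts
compare the two elliptic measures directly, and that this settles both cases. Here is
the computation in formal terms. Let $v>0$ solve $Lv=0$, let $w=\log v$, and let
$g=G_{L_0}(X,\cdot)$. Testing the equation with $g/v$ gives
$\iint A\nabla w\cdot\nabla g=\iint g\,A\nabla w\cdot\nabla w$. Therefore, if $\Lambda$
is the ellipticity constant,
\begin{align*}
\int_{\pom}w\,d\omega_{L_0}^X-w(X)
&=-\iint_\Omega A_0\nabla w\cdot\nabla g\\
&=\iint_\Omega\big((A-A_0)\nabla w\cdot\nabla g-g\,A\nabla w\cdot\nabla w\big)
\le\frac{\Lambda}{4}\iint_\Omega|A-A_0|^2\,\frac{|\nabla g|^2}{g}.
\end{align*}
The solution has disappeared from the last integral, so no estimate for its gradient is
needed. That integral may diverge at the pole or at infinity, but after inserting a
cut-off it is bounded by the Carleson norm of the disagreement.

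We now give the statements, with terminology as in Section~\ref{sec:prelim}. Write
$\delta(X)=\dist(X,\pom)$ and $\sigma=H^n|_{\pom}$, and set
\begin{gather*}
\varrho(A,A_0)(X):=\sup_{Y\in B(X,\delta(X)/2)}|A(Y)-A_0(Y)|,\qquad X\in\Omega,\\
\vertiii{\varrho(A,A_0)}:=\sup_{\substack{x\in\pom\\0<r<\diam(\pom)}}
\frac1{\sigma(B(x,r)\cap\pom)}\iint_{B(x,r)\cap\Omega}
\frac{\varrho(A,A_0)(X)^2}{\delta(X)}\,dX.
\end{gather*}
The \emph{allowable parameters} are $n$, $p$, the 1-sided CAD constants, a common
ellipticity constant $\Lambda$ for $L$ and $L_0$, and the constant in
$\omega_{L_0}\in RH_p(\pom)$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\re^{n+1}$, $n\ge2$, be a 1-sided $\mathrm{CAD}$, bounded or not. Let
$L=-\dv(A\nabla)$ and $L_0=-\dv(A_0\nabla)$ be real elliptic operators, and assume that
$\omega_{L_0}\in RH_p(\pom)$ for some $1<p<\infty$.
\begin{itemize}
\item[(a)] If $\vertiii{\varrho(A,A_0)}\le M<\infty$, then $\omega_L\in RH_q(\pom)$ for
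some $1<q<\infty$. The exponent $q$ and the $RH_q$ constant depend only on $M$ and the
allowable parameters.
\item[(b)] There is $\varepsilon_0>0$ such that
$\vertiii{\varrho(A,A_0)}\le\varepsilon_0$ implies $\omega_L\in RH_p(\pom)$. Both
$\varepsilon_0$ and the $RH_p$ constant depend only on the allowable parameters.
\end{itemize}
\end{theorem}

For symmetric operators this is \cite[Theorem 1.1]{CHM}. The non-symmetric case is also
known \cite{CHMT,AHMT}. What we contribute is the proof, which rests on the following
rigorous form of the computation above.

\begin{proposition}\label{prop:log}
In the setting of Theorem~\ref{thm:main}, let $\vertiii{\varrho(A,A_0)}\le M<\infty$.
There are $K\ge1$, depending only on $n$, $\Lambda$ and the 1-sided $\mathrm{CAD}$
constants, and $C_1\ge1$, depending only on the allowable parameters, such that
\begin{equation}\label{eq:log}
\log(1+t)\;\omega_{L_0}^{X_\Delta}(F)\le C_1\,t\,\omega_L^{X_\Delta}(F)+C_1M
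\end{equation}
for every surface ball $\Delta$ of radius $r<\diam(\pom)/K$, every Borel set
$F\subset\Delta$ and every $t>0$.
\end{proposition}

Part (a) follows by taking $t$ large. Part (b) follows by exchanging the two operators
and taking $t=1$. In each case one concludes with the same elementary stopping time
lemma.

Several ingredients are borrowed. Weighting an integration by parts for $L$ with
$G_{L_0}$, and absorbing the cross term, is the idea of \cite{CHMT,FP}, which are the
closest earlier works. Dividing a test function by a positive solution is Moser's
device \cite{Mos}. An identity for the logarithm of the heat extension of a weight
underlies the Carleson measure characterization of $A_\infty$ in \cite{FKP}; see also
\cite{BES}. The formal inequality above was suggested by relative entropy: it is an
analogue, in the dual form of Donsker and Varadhan, of the entropy bound that
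Girsanov's formula gives for two diffusions with different drifts. Estimates like
Lemma~\ref{lem:green} appear in \cite{FKP,AHMT,FP}. The real-variable arguments are
variants of those of Coifman and C.~Fefferman \cite{CF}, Gehring \cite{Geh}, and
Caffarelli and Peral \cite{CP}. We have not found \eqref{eq:log}, or this way of
proving Theorem~\ref{thm:main}, in the literature.

Section~\ref{sec:prelim} contains the definitions and the results that we quote. The
quoted PDE estimates concern one operator at a time and hold for every elliptic
operator, including those with singular elliptic measure. In Section~\ref{sec:aux} we
prove Proposition~\ref{prop:log} and the stopping time lemma. The two parts of
Theorem~\ref{thm:main} are deduced in Sections~\ref{sec:a} and~\ref{sec:b}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
\begin{itemize}
\item We put $d:=\diam(\pom)\in(0,\infty]$. A surface ball is a set
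$\Delta=\Delta(x,r)=B\cap\pom$, where $B=B(x,r)$, $x\in\pom$ and $0<r<d$. Concentric
dilates are written $\lambda B$ and $\lambda\Delta$.
\item The constants $c$, $C$, and those implicit in $\lesssim$ and $\approx$, depend
only on the allowable parameters unless we say otherwise. In particular, they do not
depend on $M$.
\item The symbol $\fint$ denotes an average, $p'=p/(p-1)$, and $|A|$ is the operator
norm of the matrix $A$.
\end{itemize}

\subsection{Some definitions}

\begin{definition}[\textbf{1-sided chord-arc domain}]
A connected open set $\Omega\subset\re^{n+1}$ is a 1-sided chord-arc domain (1-sided
CAD) if it has the following three properties.
\begin{itemize}
\item \emph{Corkscrew condition.} There is $c_0\in(0,1/2]$ such that every surface ball
$\Delta=\Delta(x,r)$ admits a point $X_\Delta$ with
$B(X_\Delta,c_0r)\subset B(x,r)\cap\Omega$. Any such point is called a corkscrew point
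for $\Delta$.
\item \emph{Harnack Chain condition.} Whenever $X,X'\in\Omega$ satisfy
$\delta(X),\delta(X')\ge\rho$ and $|X-X'|<\Theta\rho$, they are joined by a chain of at
most $C(\Theta)$ consecutively intersecting balls $B_j\subset\Omega$ with
$\diam(B_j)\approx\dist(B_j,\pom)$.
\item \emph{Ahlfors regularity.} $\sigma(\Delta(x,r))\approx r^n$ for every surface ball.
\end{itemize}
\end{definition}

\begin{definition}[\textbf{Elliptic operator}]
We call $L=-\dv(A\nabla)$ elliptic if $A$ is a real measurable matrix on $\Omega$ and,
almost everywhere,
\[
A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad|A\xi\cdot\zeta|\le\Lambda|\xi||\zeta|,
\qquad\xi,\zeta\in\re^{n+1}.
\]
We write $L^\top=-\dv(A^\top\nabla)$. The elliptic measure of $L$ with pole $X$ is
denoted by $\omega_L^X$, and the Green function by $G_L$. If $\omega_L^X\ll\sigma$, we
set $k_L^X=d\omega_L^X/d\sigma$.
\end{definition}

We always have $\omega_L^X(\pom)\le1$. By Harnack's inequality, $\omega_L^X$ and
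$\omega_L^{X'}$ are comparable, with constants depending on $\Theta$, when $X$ and $X'$
are as in the Harnack Chain condition. We refer to this as \emph{moving the pole}. In
particular, the choice of corkscrew points affects only constants.

\begin{definition}[\textbf{Reverse H\"older classes}]
We write $\omega_L\in RH_p(\pom)$ if $\omega_L\ll\sigma$ and there is $C$ such that
\[
\Big(\fint_\Delta\big(k_L^{X_{\Delta_0}}\big)^p\,d\sigma\Big)^{1/p}
\le C\fint_\Delta k_L^{X_{\Delta_0}}\,d\sigma
\]
for all surface balls $\Delta_0=B_0\cap\pom$ and $\Delta=B\cap\pom$ with $B\subset B_0$.
\end{definition}

From now on $\Omega$ is a 1-sided CAD.

\subsection{Dyadic grids}

\begin{lemma}[\cite{DS,Chr,HK}]
There is $a_0\in(0,1)$ with the following property. For every integer $j$ with
$2^{-j}<d$ there is a countable partition $\DD_j$ of $\pom$ into Borel sets, such that
$\DD_{j+1}$ refines $\DD_j$ and each $Q\in\DD_j$ contains a point $x_Q$ with
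$\Delta(x_Q,a_02^{-j})\subset Q\subset\Delta(x_Q,2^{-j})$.
\end{lemma}

The elements of the $\DD_j$ are called cubes, and each cube is understood to carry its
generation $j$. For $Q\in\DD_j$ we set $\ell(Q)=2^{-j}$,
$\Delta_Q=\Delta(x_Q,\ell(Q))$ and $X_Q=X_{\Delta_Q}$. The family $\DD_Q$ consists of
$Q$ and its descendants. Ahlfors regularity gives $\sigma(Q)\approx\ell(Q)^n$. Hence
there is $D\ge1$ such that $\sigma(Q)\le D\sigma(Q')$ whenever $Q'$ is a child of $Q$.

\subsection{PDE estimates}

Besides the inequalities of Harnack and Caccioppoli, we use the two standard lemmas
below. They go back to \cite{GW,Bou,CFMS,JK}; see also \cite[Section 1.3]{Ken}. For
their extension to rough domains see \cite[Section 3]{Zha} and \cite{DFM}, and for
statements in the present generality see \cite[Section 2.4]{CHMT}. In both lemmas $L$
is an arbitrary elliptic operator, and the constants depend only on $n$, $\Lambda$ and
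the 1-sided CAD constants.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{itemize}
\item[(a)] If $f\in C_c^\infty(\re^{n+1})$, then $u(X)=\int_{\pom}f\,d\omega_L^X$ is a
weak solution of $Lu=0$ in $\Omega$. It extends continuously to $\overline\Omega$ with
$u=f$ on $\pom$, and it belongs to $W^{1,2}(B\cap\Omega)$ for every ball $B$.
\item[(b)] For $X\in\Omega$, the function $g=G_L(X,\cdot)$ is a positive weak solution
of $L^\top g=0$ in $\Omega\setminus\{X\}$, and $g(Y)\lesssim|X-Y|^{1-n}$. It extends
continuously by zero to $\pom$, and it belongs to $W^{1,2}(B\cap\Omega)$ for every ball
$B$ with $X\notin\overline B$. Moreover,
\begin{equation}\label{eq:riesz}
\int_{\pom}\varphi\,d\omega_L^X=-\iint_\Omega A\nabla\varphi\cdot\nabla g\,dY,
\qquad\varphi\in C_c^\infty(\re^{n+1}\setminus\{X\}).
\end{equation}
\end{itemize}
\end{lemma}

Formula \eqref{eq:riesz} is often stated for almost every $X$. This makes no difference,
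since both sides are continuous in $X$ off the support of $\varphi$.

\begin{lemma}\label{lem:pde}
There is $\kappa\ge4$ such that the following hold for every surface ball
$\Delta=B\cap\pom$ of radius $r$, every corkscrew point $X_\Delta$, and every
$X\in\Omega\setminus\kappa B$.
\begin{itemize}
\item[(a)] \textup{(Bourgain's estimate)} $\omega_L^{X_\Delta}(\Delta)\gtrsim1$.
\item[(b)] \textup{(Green function bound)}
$r^{n-1}G_L(X,X_\Delta)\lesssim\omega_L^X(\Delta)$.
\item[(c)] \textup{(Change of pole)}
$\omega_L^X(F)\approx\omega_L^X(\Delta)\,\omega_L^{X_\Delta}(F)$ for every Borel set
$F\subset\Delta$.
\end{itemize}
\end{lemma}

Moving the pole and using (a), we see that (c) also holds when $X\in\kappa B$ and
$\delta(X)\ge c_0r$. So it holds for every $X\in\Omega$ with $\delta(X)\ge c_0r$.
Similarly, (a) for $\Delta(x_Q,a_0\ell(Q))$ gives $\omega_L^{X_Q}(Q)\approx1$. Applying
(c) in $\Delta_Q$ to the sets $F$ and $Q$, we obtain
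\begin{equation}\label{eq:pole}
\frac{\omega_L^{X_{Q_0}}(F)}{\omega_L^{X_{Q_0}}(Q)}\approx\omega_L^{X_Q}(F),
\qquad Q\in\DD_{Q_0},\quad F\subset Q\ \text{Borel}.
\end{equation}
We also record the usual reformulations of the reverse H\"older condition.

\begin{lemma}\label{lem:RH}
Let $1<p<\infty$ and $K\ge1$. The following are equivalent, with constants depending
only on each other and on $n$, $p$, $K$, $\Lambda$ and the 1-sided $\mathrm{CAD}$
constants.
\begin{itemize}
\item[(a)] $\omega_L\in RH_p(\pom)$.
\item[(b)] $\omega_L\ll\sigma$, and
$\int_\Delta(k_L^{X_\Delta})^p\,d\sigma\le C\sigma(\Delta)^{1-p}$ for every surface
ball $\Delta$.
\item[(c)] For every cube $Q$ with $\ell(Q)<d/K$ we have $\omega_L^{X_Q}\ll\sigma$ on
$Q$ and $\int_Q(k_L^{X_Q})^p\,d\sigma\le C\sigma(Q)^{1-p}$.
\end{itemize}
\end{lemma}

\begin{proof}
Taking $B=B_0$ shows that (a) implies (b). The converse holds because
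$k_L^{X_{\Delta_0}}\approx\omega_L^{X_{\Delta_0}}(\Delta)\,k_L^{X_\Delta}$ on $\Delta$,
by the change of pole. Applying (b) to $\Delta_Q$ gives (c). To pass from (c) to (b),
cover $\Delta=\Delta(x,r)$ by the boundedly many cubes $Q$ with
$r/(2K)\le\ell(Q)<r/K$ that meet it, and move the pole from $X_\Delta$ to each $X_Q$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

We begin with Proposition~\ref{prop:log}. Assume its hypotheses and put
$K=12\kappa^2/c_0$. Fix $B=B(x,r)$ with $x\in\pom$ and $Kr<d$, and set
\[
\Delta=B\cap\pom,\qquad R=\kappa r,\qquad B^*=B(x,R),\qquad
X=X_{K\Delta},\qquad g=G_{L_0}(X,\cdot).
\]
Then $\delta(X)\ge12\kappa R$ and $96R\le Kr<d$. The next lemma is the only place where
the Carleson condition enters.

\begin{lemma}\label{lem:green}
With this notation,
$\displaystyle\iint_{3B^*\cap\Omega}|A-A_0|^2\,\frac{|\nabla g|^2}{g}\,dZ\lesssim M$.
\end{lemma}

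\begin{proof}
Write $\varrho=\varrho(A,A_0)$ and $d\nu=\varrho^2\delta^{-1}\,dY$. If
$Y\in6B^*\cap\Omega$, then $\delta(Y)<6R$, so $g$ is a positive solution in
$B(Y,\delta(Y))$. The inequalities of Harnack and Caccioppoli give
\[
\fint_{B(Y,\delta(Y)/4)}|A-A_0|^2\,\frac{|\nabla g|^2}{g}\,dZ
\lesssim\varrho(Y)^2\,\frac{g(Y)}{\delta(Y)^2}.
\]
If $Z\in3B^*\cap\Omega$ and $|Y-Z|<\delta(Z)/5$, then $Y\in6B^*\cap\Omega$,
$Z\in B(Y,\delta(Y)/4)$ and $\delta(Y)\approx\delta(Z)$. Integrating in $Y$ and using
Fubini's theorem, we therefore bound the integral in the statement by a constant times
\[
\iint_{6B^*\cap\Omega}\frac g\delta\,d\nu=\int_0^\infty\nu(S_t)\,dt,
\qquad S_t:=\{Y\in6B^*\cap\Omega:\ g(Y)>t\,\delta(Y)\}.
\]

For $Y\in6B^*\cap\Omega$, let $\hat y\in\pom$ be a nearest boundary point, and set
$B_Y=B(\hat y,2\delta(Y))$ and $\Delta_Y=B_Y\cap\pom$. Then $Y$ is a corkscrew point
for $\Delta_Y$. Moreover $X\notin\kappa B_Y$, $\Delta_Y\subset24B^*\cap\pom\subset
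K\Delta$, and $5B_Y$ has radius less than $d$. With $k=k_{L_0}^X$,
Lemma~\ref{lem:pde}(b) and H\"older's inequality give
\[
t<\frac{g(Y)}{\delta(Y)}\lesssim\fint_{\Delta_Y}k\,d\sigma
\le\Big(\fint_{\Delta_Y}k^p\,d\sigma\Big)^{1/p},\qquad Y\in S_t.
\]
By Vitali's covering lemma there are points $Y_j\in S_t$ such that the balls $B_{Y_j}$
are disjoint and the balls $5B_{Y_j}$ cover $S_t$. The Carleson condition and
Lemma~\ref{lem:RH}(b) for $K\Delta$ now yield
\[
\nu(S_t)\lesssim M\sum_j\sigma(\Delta_{Y_j})
\lesssim M\min\Big\{\sigma(K\Delta),\ t^{-p}\int_{K\Delta}k^p\,d\sigma\Big\}
\lesssim M\,r^n\min\{1,(tr^n)^{-p}\}.
\]
Since $p>1$, the integral of the last expression over $t\in(0,\infty)$ equals $p'M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Let $0\le f\in C_c^\infty(B)$, and put
\[
u(Y)=\int_{\pom}f\,d\omega_L^Y,\qquad w=\log(1+u),\qquad\varphi=\log(1+f).
\]
Then $0\le w\le u$, $\nabla w=\nabla u/(1+u)$ and $\varphi\in C_c^\infty(B)$. Choose
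$\eta\in C_c^\infty(3B^*)$ with $0\le\eta\le1$, $\eta=1$ on $2B^*$ and
$|\nabla\eta|\lesssim1/r$. Unless otherwise indicated, solid integrals are taken over
the bounded open set $\Omega^*=4B^*\cap\Omega$.

\smallskip
\emph{Step 1: the identity.} By Lemma~\ref{lem:basic}, the two functions
\[
\eta w-\varphi\qquad\text{and}\qquad\frac{\eta g}{1+u}
\]
belong to $W^{1,2}(\Omega^*)\cap C(\overline{\Omega^*})$ and vanish on
$\partial\Omega^*$. Any function $\psi$ with these properties lies in
$W_0^{1,2}(\Omega^*)$, being the limit as $\epsilon\to0$ of the compactly supported
functions $\operatorname{sgn}(\psi)(|\psi|-\epsilon)_+$. We use the first function to
test $L_0^\top g=0$. Together with \eqref{eq:riesz}, this gives
\[
\int_{\pom}\varphi\,d\omega_{L_0}^X=-\iint A_0\nabla(\eta w)\cdot\nabla g.
\]
We use the second to test $Lu=0$, which gives
\[
0=\iint A\nabla w\cdot\nabla(\eta g)-\iint\eta\,g\,A\nabla w\cdot\nabla w.
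\]
Adding the two identities, we obtain
\begin{multline}\label{eq:identity}
\int_{\pom}\varphi\,d\omega_{L_0}^X
=\iint\eta\,\big((A-A_0)\nabla w\cdot\nabla g-g\,A\nabla w\cdot\nabla w\big)\\
+\iint\big(g\,A\nabla w\cdot\nabla\eta-w\,A_0\nabla\eta\cdot\nabla g\big)
=:\mathrm{I}+\mathrm{II}.
\end{multline}

\smallskip
\emph{Step 2: the main term.} Pointwise,
\[
|A-A_0|\,|\nabla w|\,|\nabla g|-\Lambda^{-1}g\,|\nabla w|^2
\le\frac\Lambda4\,|A-A_0|^2\,\frac{|\nabla g|^2}{g}.
\]
Hence $\mathrm{I}\le CM$ by Lemma~\ref{lem:green}.

\smallskip
\emph{Step 3: the cut-off term.} Let $U=\Omega\cap(3B^*\setminus2B^*)$ and
$V=\Omega\cap(4B^*\setminus B^*)$. Both $u$ and $g$ vanish on $\pom\setminus B^*$. So
Caccioppoli's inequality holds for them up to the boundary in the annulus
$4B^*\setminus\overline{B^*}$, and
\[
\iint_U|\nabla u|\lesssim r^n\sup_Vu,\qquad\iint_U|\nabla g|\lesssim r^n\sup_Vg.
\]
On $V$ we have $g\lesssim r^{1-n}$ by Lemma~\ref{lem:basic}(b), and
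$u\lesssim u(X_\Delta)$ by Lemma~\ref{lem:pde}(c). Thus
\[
|\mathrm{II}|\lesssim\frac1r\iint_U\big(g\,|\nabla u|+u\,|\nabla g|\big)
\lesssim r^{n-1}\,\sup_Vg\;\sup_Vu\lesssim u(X_\Delta).
\]

\smallskip
Inserting these bounds in \eqref{eq:identity} and moving the pole from $X$ to
$X_\Delta$, we arrive at
\[
\int_{\pom}\log(1+f)\,d\omega_{L_0}^{X_\Delta}
\le C_1\int_{\pom}f\,d\omega_L^{X_\Delta}+C_1M,
\]
with $C_1$ independent of $f$. If $F\subset\Delta$ is compact, we let $f$ tend
boundedly and pointwise to $t\mathbf{1}_F$ and obtain \eqref{eq:log}. The case of Borel
sets follows by inner regularity.
\end{proof}

The remaining arguments are real-variable ones. Note that absolute continuity is not
assumed in the next lemma.

\begin{lemma}\label{lem:stop}
Let $Q_0$ be a cube, and let $\mu$ be a finite Borel measure on $Q_0$ with $\mu(Q)>0$
for all $Q\in\DD_{Q_0}$. Let $\lambda>1$ and $0<\theta<1$. Suppose that for all
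$Q\in\DD_{Q_0}$ and all Borel sets $F\subset Q$,
\begin{equation}\label{eq:stop}
\frac{\mu(F)}{\mu(Q)}\ge\lambda\,\frac{\sigma(F)}{\sigma(Q)}
\quad\Longrightarrow\quad\frac{\mu(F)}{\mu(Q)}\le\theta.
\end{equation}
If $q>1$ and $\tau:=(D\lambda)^{q-1}\theta<1$, then $\mu\ll\sigma$ and
\begin{equation}\label{eq:stopRH}
\int_{Q_0}\Big(\frac{d\mu}{d\sigma}\Big)^q\,d\sigma
\le C_*\,\mu(Q_0)^q\,\sigma(Q_0)^{1-q},\qquad C_*=\frac{\lambda^{q-1}}{1-\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Write $m(Q)=\mu(Q)/\sigma(Q)$ and $\mathcal F_0=\{Q_0\}$. Given $\mathcal F_j$, select
in each $Q\in\mathcal F_j$ the maximal cubes $Q'\in\DD_Q$ with $m(Q')>\lambda m(Q)$,
and let $\mathcal F_{j+1}$ consist of all the selected cubes. Comparing $Q'$ with its
parent gives $m(Q')\le D\lambda\,m(Q)$. The union $F$ of the cubes selected in $Q$
satisfies the hypothesis of \eqref{eq:stop}, so $\mu(F)\le\theta\mu(Q)$. If $E_j$
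denotes the union of the cubes of $\mathcal F_j$, it follows that
\[
\mu(E_j)\le\theta^j\mu(Q_0),\qquad
m(Q)\le(D\lambda)^jm(Q_0)\quad\text{for }Q\in\mathcal F_j.
\]

Put $b_j=\lambda(D\lambda)^jm(Q_0)$. Every sufficiently small cube $Q'$ containing a
given point of $E_j\setminus E_{j+1}$ satisfies $m(Q')\le b_j$. Let
$S\subset E_j\setminus E_{j+1}$ be a Borel set and let $O\supset S$ be open. The
maximal cubes $Q'\in\DD_{Q_0}$ with $Q'\subset O$ and $m(Q')\le b_j$ are disjoint and
cover $S$, whence $\mu(S)\le b_j\sigma(O)$. By outer regularity, $\mu\le b_j\sigma$ on
$E_j\setminus E_{j+1}$. Since $\mu(\bigcap_jE_j)=0$, we conclude that $\mu\ll\sigma$ and
\[
\int_{Q_0}\Big(\frac{d\mu}{d\sigma}\Big)^{q-1}d\mu
\le\sum_{j\ge0}b_j^{q-1}\mu(E_j)
\le\lambda^{q-1}m(Q_0)^{q-1}\mu(Q_0)\sum_{j\ge0}\tau^j.
\]
This is \eqref{eq:stopRH}.
\end{proof}

Two classical results are immediate consequences. The first is the criterion of Coifman
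and Fefferman, and the second is a form of Gehring's lemma.

\begin{corollary}\label{cor:CF}
Let $\mu$ be a finite Borel measure on $Q_0$ with $\mu(Q)>0$ for all $Q\in\DD_{Q_0}$,
and let $\alpha,\beta\in(0,1)$. Suppose that $\mu(Q\setminus F)\ge\beta\mu(Q)$ whenever
$Q\in\DD_{Q_0}$ and $F\subset Q$ is a Borel set with $\sigma(F)\le\alpha\sigma(Q)$.
Then $\mu\ll\sigma$, and the inequality in \eqref{eq:stopRH} holds with $q>1$ and $C_*$
depending only on $\alpha$, $\beta$ and $D$.
\end{corollary}

\begin{proof}
Condition \eqref{eq:stop} holds with $\lambda=1/\alpha$ and $\theta=1-\beta$. For
$q=1+\beta/(2\log(D/\alpha))$ we have $\tau=e^{\beta/2}(1-\beta)<1$.
\end{proof}

\begin{corollary}\label{cor:gehring}
If $\omega_{L_0}\in RH_p(\pom)$, there is $s\in(p,\infty)$, depending only on the
allowable parameters, such that for every cube $Q$ and every Borel set $F\subset Q$,
\begin{equation}\label{eq:gehring}
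\omega_{L_0}^{X_Q}(F)\lesssim\Big(\frac{\sigma(F)}{\sigma(Q)}\Big)^{1/s'}.
\end{equation}
\end{corollary}

\begin{proof}
Fix a cube $Q_0$ and let $k=k_{L_0}^{X_{Q_0}}$. By \eqref{eq:pole} and
Lemma~\ref{lem:RH}(c) with $K=1$, there is $C_0\ge1$ such that
$(\fint_Qk^p\,d\sigma)^{1/p}\le C_0\fint_Qk\,d\sigma$ for all $Q\in\DD_{Q_0}$. If
$F\subset Q$ and $\sigma(F)\le(2C_0)^{-p'}\sigma(Q)$, H\"older's inequality gives
$\int_Fk\,d\sigma\le\frac12\int_Qk\,d\sigma$. Using it again,
\[
\int_{Q\setminus F}k^p\,d\sigma
\ge\sigma(Q)^{1-p}\Big(\frac12\int_Qk\,d\sigma\Big)^p
\ge(2C_0)^{-p}\int_Qk^p\,d\sigma.
\]
So Corollary~\ref{cor:CF} applies to $d\mu=k^p\,d\sigma$, for which
$\mu(Q_0)\lesssim\sigma(Q_0)^{1-p}$. With $s=pq$ it gives
$\int_{Q_0}k^s\,d\sigma\lesssim\sigma(Q_0)^{1-s}$. H\"older's inequality then yields
\eqref{eq:gehring} for the arbitrary cube $Q_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(a)}\label{sec:a}

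Fix a cube $Q_0$ with $\ell(Q_0)<d/K$, and let $\mu$ be the restriction of
$\omega_L^{X_{Q_0}}$ to $Q_0$. Recall that $\omega_{L_0}^{X_Q}(Q)\approx1$. By
\eqref{eq:gehring}, there are $\alpha,c_1\in(0,1)$, depending only on the allowable
parameters, such that for $Q\in\DD_{Q_0}$ and Borel sets $F\subset Q$,
\[
\sigma(F)\le\alpha\,\sigma(Q)\quad\Longrightarrow\quad
\omega_{L_0}^{X_Q}(Q\setminus F)\ge c_1.
\]
For such $F$ we apply \eqref{eq:log} to $Q\setminus F\subset\Delta_Q$ with
$t=\exp(C_1(M+1)/c_1)$. This gives
\[
C_1(M+1)\le c_1\log(1+t)\le C_1\,t\,\omega_L^{X_Q}(Q\setminus F)+C_1M,
\]
so $\omega_L^{X_Q}(Q\setminus F)\ge1/t$. By \eqref{eq:pole},
$\mu(Q\setminus F)\ge(c/t)\,\mu(Q)$ for some $c\in(0,1)$.

Corollary~\ref{cor:CF}, with $\beta=c/t$, now shows that $\mu\ll\sigma$ and that
\[
\int_{Q_0}\big(k_L^{X_{Q_0}}\big)^q\,d\sigma\le C_*\,\sigma(Q_0)^{1-q},
\]
where $q>1$ and $C_*$ depend only on $M$ and the allowable parameters. By
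Lemma~\ref{lem:RH}, $\omega_L\in RH_q(\pom)$. \qed

\section{Proof of Theorem \ref{thm:main}(b)}\label{sec:b}

Suppose that $\vertiii{\varrho(A,A_0)}\le\varepsilon_0$, where $\varepsilon_0\le1$ will
be chosen below. By part (a) with $M=1$, we have $\omega_L\in RH_q(\pom)$, with $q$ and
the constant depending only on the allowable parameters. Since
$\varrho(A,A_0)=\varrho(A_0,A)$, we may apply Proposition~\ref{prop:log} with $L$ and
$L_0$ interchanged, $M=\varepsilon_0$ and $t=1$. We obtain
\[
\omega_L^{X_Q}(F)\lesssim\omega_{L_0}^{X_Q}(F)+\varepsilon_0,
\qquad\ell(Q)<d/K,\quad F\subset Q\ \text{Borel}.
\]

Let $Q_0$ and $\mu$ be as in Section~\ref{sec:a}. Let $Q\in\DD_{Q_0}$, let $F\subset Q$
be a Borel set, and write $\gamma=\mu(F)/\mu(Q)$. Combining the last estimate with
\eqref{eq:pole} and \eqref{eq:gehring}, we find
\begin{equation}\label{eq:small}
\gamma\le C_2\Big(\frac{\sigma(F)}{\sigma(Q)}\Big)^{1/s'}+C_2\,\varepsilon_0.
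\end{equation}
Here $s>p$ and $C_2\ge1$ depend only on the allowable parameters, and not on
$\varepsilon_0$. Because $s>p$, we can fix $\lambda>1$ so large that
\[
\theta:=(2C_2)^s\lambda^{1-s}\qquad\text{satisfies}\qquad
(D\lambda)^{p-1}\theta\le\tfrac12.
\]
We then set $\varepsilon_0=\theta/(2C_2)$, which is less than $1$.

It remains to check \eqref{eq:stop}. If $\sigma(F)/\sigma(Q)\le\gamma/\lambda$, then
\eqref{eq:small} shows that
\[
\gamma\le2C_2(\gamma/\lambda)^{1/s'}\qquad\text{or}\qquad\gamma\le2C_2\,\varepsilon_0.
\]
Each of these inequalities says that $\gamma\le\theta$. Lemma~\ref{lem:stop}, with
exponent $p$, therefore gives
\[
\int_{Q_0}\big(k_L^{X_{Q_0}}\big)^p\,d\sigma\le2\lambda^{p-1}\sigma(Q_0)^{1-p}.
\]
By Lemma~\ref{lem:RH}, $\omega_L\in RH_p(\pom)$, with a constant depending only on the
allowable parameters. \qed

\end{document}
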